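\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Two nodal domains on Kaluza--Klein 3-folds]{A short proof of the two nodal domain theorem for generic Kaluza--Klein 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Zelditch proved that, for a generic Kaluza--Klein metric on a nontrivial circle bundle over a closed surface, every non-invariant real Laplace eigenfunction has a connected nodal set and exactly two nodal domains. We give a short, self-contained proof. The nodal count is obtained by rotating a path along the fibers. Genericity is obtained from the first two derivatives of one Hermitian form and from Sard's theorem for a real function of three variables. The same argument applies whether one varies all the data, the connection, the Hermitian metric, or a conformal metric together with its Levi-Civita connection.
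\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the nodal geometry of Laplace eigenfunctions on a principal $S^1$ bundle $\pi:P\to X$ over a closed connected Riemann surface. Jung and Zelditch \cite{JZ20} discovered that if the bundle is nontrivial and carries a generic Kaluza--Klein metric, then a real eigenfunction which is not pulled back from $X$ has just two nodal domains, however large its eigenvalue. We give a short proof of their theorem, including the genericity statement on which it rests.

\subsection{Kaluza--Klein metrics}
Write $R_\theta$, $\theta\in\R/2\pi\Z$, for the action on $P$ and $\partial_\theta$ for its generator. A Riemannian metric $g$ on $X$ and a connection form $\alpha$ on $P$, with $\alpha(\partial_\theta)=1$, determine the \emph{Kaluza--Klein metric}
\[
G=\pi^*g+\alpha\otimes\alpha .
\]
We call $(g,\alpha)$ the \emph{data}. Equivalently, $P$ is the unit circle bundle in the dual of a Hermitian line bundle $(L,h)$, and $\alpha$ comes from a unitary connection on $L$. Data are smooth and carry the $C^\infty$ topology; for finite smoothness see Remark \ref{CK}.

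\begin{defi}
A family of data is \emph{admissible} if there are real constants $a$ and $b\neq0$ such that the family is preserved by the deformations
\begin{equation}\label{DEF}
(g,\alpha)\longmapsto (g_u,\alpha_u)=\bigl(e^{2au}g,\ \alpha+b\,\pi^*(*du)\bigr),\qquad u\in C^\infty(X,\R).
\end{equation}
A property is \emph{generic} in the family if it holds on a countable intersection of open dense subsets.
\end{defi}

The following families are Baire spaces and are admissible (Section \ref{FAMILIES}).
\begin{itemize}
\item[(i)] All pairs $(g,\alpha)$. Here we take $a=1$.
\item[(ii)] $L$ is a nonzero power of the canonical bundle, $g$ runs through the conformal class of $X$, $h$ is induced by $g$, and $\alpha$ is the Levi-Civita connection. Here $a=1$.
\item[(iii)] $g$ is fixed and $\alpha$ is arbitrary. Here $a=0$.
\item[(iv)] $g$ and the holomorphic bundle $L$ are fixed, $h$ is arbitrary, and $\alpha$ is the Chern connection. Here $a=0$.
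\end{itemize}
Family (ii) is the setting of \cite[Theorem 1.4]{JZ20}. Families (iii) and (iv) are the other two families of unitary connections in \cite[Theorem 4.1]{JZ20}.

\subsection{Nodal sets}
A function $\phi:P\to\C$ has \emph{weight} $m\in\Z$ if $\phi\circ R_\theta=e^{im\theta}\phi$. Such functions correspond to sections of $L^m$, and those of weight $0$ are called \emph{invariant}. Since $\Delta_G$ commutes with the action, each of its complex eigenspaces splits as $E=\bigoplus_m E_m$ according to weight, and $E_{-m}=\overline{E_m}$. The \emph{nodal set} of a real function is its zero set, and the \emph{nodal domains} are the components of the complement.

\subsection{Statement of results}

\begin{theo}\label{GENERIC}
For generic data in an admissible family, every eigenspace $E$ of $\Delta_G$ has the following properties.
\begin{enumerate}
\item Either $E$ consists of invariant functions, or $E=\C\phi\oplus\C\bar\phi$ with $\phi$ of weight $m\ne0$.
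\item In the second case, $0$ is a regular value of $\phi:P\to\C$.
\item In the first case, if $a\neq0$, then $E=\C\phi$ with $\phi$ real, and $0$ is a regular value of $\phi:P\to\R$.
\end{enumerate}
\end{theo}

By (1), every eigenfunction of $\Delta_G$ is also one of $\partial_\theta^2$. By (2), the section of $L^m$ given by $\phi$ has finitely many zeros, all nondegenerate. Moreover $0$ is a regular value of $\Re\phi$ and of $\Im\phi$, because $\partial_\theta\phi=im\phi$ takes care of the points where $\phi\neq0$. The hypothesis $a\ne0$ in (3) is needed, since invariant eigenfunctions depend only on $g$.

The main theorem is \cite[Theorem 1.5]{JZ20}.

\begin{theo}\label{MAIN}
Let $P\to X$ be nontrivial, and let the data satisfy (1) and (2) of Theorem \ref{GENERIC}, as generic data do in each of the families (i)--(iv). Let $\psi$ be a real eigenfunction of $\Delta_G$ which is not invariant. Then:
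\begin{enumerate}
\item its eigenspace is spanned by $\phi$ and $\bar\phi$, with $\phi$ of weight $m\neq0$, and $\psi$ is a constant multiple of $\Re\phi\circ R_\theta$ for some $\theta$;
\item the nodal set of $\psi$ is connected;
\item $\psi$ has exactly two nodal domains.
\end{enumerate}
\end{theo}

By the Weyl laws on $X$ and $P$, the non-invariant eigenfunctions have density one in any real orthonormal eigenbasis.

\subsection{Outline of the proof}
The nodal sets and domains are all built from rotated copies of the set $F$ on which $\phi$ is real and positive. A loop around a regular zero changes $\arg\phi$ by $\pm2\pi$. So two points of $F$ are joined by a path with no net change of $\arg\phi$, and such a path can be rotated pointwise into $F$. This proves Theorem \ref{MAIN}.

For Theorem \ref{GENERIC} we differentiate the eigenvalue equation along \eqref{DEF}. When $u$ is a bump shrinking to a point $x$, the second derivative of the eigenvalue tends to $2b^2m^2|\phi(x)|^2$. This separates different weights and splits multiple eigenvalues in one step. The first derivative shows that at a degenerate zero the value of $\Re\phi$ can be moved, and Sard's theorem then removes such zeros.

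We compare this with earlier proofs. In \cite{JZ20} the nodal domains are counted by means of graphs attached to pairs of colored partitions of a disc, and genericity is derived from Uhlenbeck's infinite-dimensional transversality method \cite{U}, with a separate argument for distinct weights. Cianci, Judge, Lin and Sutton \cite{CJLS} simplified the count by showing that the nodal set is a connected smooth hypersurface. Their genericity theorem also uses Uhlenbeck's method, and concerns all torus-invariant metrics, so the fibers may change length. Jung and Zelditch \cite{JZ24} use that method for bases of higher dimension, varying $g$ or $\alpha$ separately. Brito and Marrocos \cite{BM} study simplicity under arbitrary variations of the connection. The proof below needs no Banach manifolds or Sard--Smale theorem, and it covers directly the case (ii), in which the connection is forced to move with the metric.

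Several ingredients are borrowed. The role of the monodromy around a regular zero is already explained in \cite{JZ20}. The set $F$ is a page of an open book, and moving pages by a circle action goes back to Milnor \cite{M}. Cadavid and V\'elez \cite{CV} use this picture, with a connected page, for a particular eigenfunction on Brieskorn spheres. Proving genericity by perturbing one eigenvalue at a time follows Albert \cite{Al}, and testing with a Green function follows \cite{U}. Playing its pole against the Taylor expansion of an eigensection is in the spirit of Hermann's work on eigenspinors \cite{H}. The harmonicity of the leading Taylor term is due to Bers \cite{B}.

\section{Geometric background}

In this section we fix notation and recall the standard facts that will be used.

\subsection{The Bochner form}
For $\phi$ of weight $m$, the $1$-form $\nabla\phi=d\phi-im\phi\,\alpha$ is horizontal, and $|d\phi|_G^2=|\nabla\phi|_g^2+m^2|\phi|^2$. If $\psi$ also has weight $m$, then $\phi\bar\psi$, $\bar\psi\nabla\phi$, $\nabla\phi\wedge\overline{\nabla\psi}$ and the curvature $d\alpha$ descend to $X$, and
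\begin{equation}\label{LEIBNIZ}
d(\bar\psi\,\nabla\phi)=\overline{\nabla\psi}\wedge\nabla\phi-im\,\phi\bar\psi\,d\alpha .
\end{equation}
Put $(\phi,\psi)=\int_X\phi\bar\psi\,dA_g$, with norm $\|\cdot\|$. The equation $-\Delta_G\phi=\lambda\phi$ says that $\phi$ is in the kernel of the Hermitian form
\begin{equation}\label{Q}
Q(\phi,\psi)=\int_X\nabla\phi\wedge*\overline{\nabla\psi}-(\lambda-m^2)(\phi,\psi)
\end{equation}
on functions of weight $m$. On $1$-forms, $*$ depends only on the conformal class. In a conformal coordinate and a local section $\sigma$ of $P$, with $A=\sigma^*\alpha$, the operator associated with $Q$ acts on $f=\phi\circ\sigma$ as
\begin{equation}\label{LOCAL}
-\Delta_{\R^2}f+2im\,A\cdot df+Vf,\qquad V\text{ smooth}.
\end{equation}

\subsection{The four families}\label{FAMILIES}
Families (i) and (iii) are clearly admissible. If $e$ is a local holomorphic frame of $L$, the Chern connection has the form $i*d\log|e|_h$ in the unitary frame $e/|e|_h$. So, when the circle bundles are identified by rescaling, replacing $h$ by $e^{2u}h$ adds $\pm*du$ to $\alpha$. This gives (iv). It also gives (ii), since the Levi-Civita connection is the Chern connection of the induced metric, and $g\mapsto e^{2u}g$ multiplies the induced metric on $K^n$ by $e^{-2nu}$.

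\subsection{Spectral projections and unique continuation}\label{STANDARD}
Let $\lambda_j$ be the $j$th eigenvalue of $-\Delta_G$, counted with multiplicity. It depends continuously on the data. Let $E$ be its eigenspace and $\Gamma\subset\C$ a small circle separating it from the rest of the spectrum. For nearby data, the projection
\[
\Pi=\frac1{2\pi i}\oint_\Gamma(\zeta+\Delta_G)^{-1}d\zeta
\]
maps $E$ isomorphically onto the sum of the eigenspaces inside $\Gamma$ \cite[Chapters IV and VII]{K}. It commutes with $R_\theta$ and with complex conjugation. On every Sobolev space it depends smoothly on the data, because the resolvent does.

We also use Aronszajn's theorem \cite{Ar}: a nonzero Laplace eigenfunction on a connected smooth Riemannian manifold does not vanish to infinite order at any point.

\section{Perturbation theory and genericity}

In this section we prove Theorem \ref{GENERIC}.

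\subsection{Variation formulae}
Fix $u\in C^\infty(X,\R)$. Let $\phi_t$ be a smooth family of eigenfunctions of weight $m$ for the data $(g_{tu},\alpha_{tu})$, with eigenvalues $\lambda_t$. We omit the subscript at $t=0$ and write dots for derivatives there. Define the $2$-form
\[
B(\phi,\psi)=2imb\,\nabla\phi\wedge\overline{\nabla\psi}-2\phi\bar\psi\,\bigl(m^2b\,d\alpha+a(\lambda-m^2)\,dA_g\bigr).
\]

\begin{lemm}\label{VAR}
For every $\psi$ of weight $m$ in the Sobolev space $W^{1,1}$,
\begin{equation}\label{FIRST}
Q(\dot\phi,\psi)=\dot\lambda\,(\phi,\psi)-\int_Xu\,B(\phi,\psi).
\end{equation}
If $\|\phi\|=1$, then
\begin{equation}\label{SECOND}
\dot\lambda=\int_Xu\,B(\phi,\phi),\qquad
\ddot\lambda=2b^2m^2\int_X|du|^2|\phi|^2\,dA_g+O(\|u\|^2),
\end{equation}
where the implied constant is independent of $u$.
\end{lemm}

\begin{proof}
Let $Q_t$ be the form \eqref{Q} at time $t$. It is obtained from $Q$ by replacing $\nabla$ with $\nabla-imbt*du$, $dA_g$ with $e^{2atu}dA_g$, and $\lambda$ with $\lambda_t$. For smooth $\psi$, the derivative of the first integral in \eqref{Q} is
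\[
imb\int_Xdu\wedge\bigl(\bar\psi\,\nabla\phi-\phi\,\overline{\nabla\psi}\bigr).
\]
Integrating by parts with \eqref{LEIBNIZ}, we get $\dot Q(\phi,\psi)=\int_XuB(\phi,\psi)-\dot\lambda(\phi,\psi)$. Differentiating $Q_t(\phi_t,\psi)=0$ gives $Q(\dot\phi,\psi)=-\dot Q(\phi,\psi)$. This is \eqref{FIRST}, which extends to $W^{1,1}$ by density.

Taking $\psi=\phi$ gives the formula for $\dot\lambda$, so $\dot\lambda=O(\|u\|)$. No derivative of $u$ occurs in \eqref{FIRST}, and hence $|Q(\dot\phi,\psi)|\le C\|u\|\,\|\psi\|_{H^1}$. Since $Q$ is elliptic, the component of $\dot\phi$ orthogonal to $\ker Q$ is $O(\|u\|)$ in $H^1$. Therefore $Q(\dot\phi,\dot\phi)=O(\|u\|^2)$. Differentiating $Q_t(\phi_t,\phi)=0$ twice now gives
\[
\ddot Q(\phi,\phi)=-2\dot Q(\dot\phi,\phi)=2Q(\dot\phi,\dot\phi)=O(\|u\|^2).
\]
On the other hand, directly from the definition,
\[
\ddot Q(\phi,\phi)=2b^2m^2\int_X|du|^2|\phi|^2dA_g-\ddot\lambda-4a\int_X\bigl(\dot\lambda u+a(\lambda-m^2)u^2\bigr)|\phi|^2dA_g,
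\]
and the last term is $O(\|u\|^2)$.
\end{proof}

\subsection{Multiplicity of the spectrum}

\begin{lemm}\label{SIMPLE}
Suppose that $\lambda_j>0$ has the same multiplicity for the data $(g_u,\alpha_u)$ for all $u$ near $0$. Then its eigenspace $E$ at $u=0$ satisfies (1) of Theorem \ref{GENERIC}. If $E=E_0$ and $a\ne0$, then $\dim E=1$.
\end{lemm}

\begin{proof}
By hypothesis the range of $\Pi_u$ is the eigenspace of $\lambda_j(u)$. So for every $u$ and every unit vector $\phi\in E_m$, Lemma \ref{VAR} applies to $\phi_t=\Pi_{tu}\phi$, and $\lambda_t=\lambda_j(tu)$ depends on neither $\phi$ nor $m$.

Take a conformal coordinate $z$ centered at $x\in X$, and let $u=U(z/\epsilon)$, where $U\in C_c^\infty(\R^2)$ and $\int|dU|^2=1$. Then $\|u\|=O(\epsilon)$, so by \eqref{SECOND}
\[
\ddot\lambda\longrightarrow2b^2m^2|\phi(x)|^2\qquad\text{as }\epsilon\to0 .
\]
Thus the function $m^2|\phi|^2$ on $X$ is the same for all $m$ and all unit $\phi\in E_m$. Integration shows that only one value of $m^2$ occurs in $E$.

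If $m\neq0$, all unit vectors of $E_m$ therefore have the same modulus. The same is true if $m=0$ and $a\neq0$, since then $\dot\lambda=-2a\lambda\int_Xu|\phi|^2dA_g$ for every $u$. Evaluation at a point where this common modulus is nonzero is injective on $E_m$. Hence $\dim E_m=1$.
\end{proof}

\subsection{Local structure at a degenerate zero}
A \emph{critical zero} of a real function is a point where the function and its differential both vanish.

\begin{lemm}\label{MOVE}
Let $E_m=\C\phi$. Assume either that $m\neq0$ and $0$ is not a regular value of $\phi:P\to\C$, or that $m=0$, $a\lambda\neq0$, and $\phi$ is real with a critical zero. Then there are a critical zero $p$ of $\Re\phi$ and a function $u$ such that $\Re\dot\phi(p)\ne0$ for any family $\phi_t$ as in Lemma \ref{VAR}.
\end{lemm}

\begin{proof}
Let $x\in X$ lie under the degenerate zero of $\phi$. Choose a conformal coordinate $z=re^{i\vartheta}$ centered at $x$, and a local section $\sigma$ such that $A=\sigma^*\alpha$ vanishes at $x$. By Aronszajn's theorem, $f=\phi\circ\sigma$ has a first nonzero Taylor term $q$, homogeneous of some degree $k\geq1$. By \eqref{LOCAL}, $q$ is harmonic.

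Replacing $\sigma$ by $R_\theta\sigma$ multiplies $q$ by $e^{im\theta}$. If $m\ne0$, we use this to arrange that
\begin{equation}\label{PHASE}
\Re df(x)=0,\qquad \Im q\not\equiv0 .
\end{equation}
Indeed, if $k=1$, the values of $q$ lie on a real line, which we rotate to $i\R$. If $k\ge2$, the first condition is automatic. In all cases $p=\sigma(x)$ is a critical zero of $\Re\phi$.

We next construct a Green function with pole at $p$. Let $w_0$ have weight $m$, with $w_0\circ\sigma=-\frac1{2\pi}\chi\log r$ for a cutoff $\chi$ equal to $1$ near $x$. Since $A=O(r)$, \eqref{LOCAL} gives $Q(\psi,w_0)=\psi(p)+(\psi,e)$ for smooth $\psi$, where $e$ has at worst a logarithmic singularity. Taking $\psi=\phi$ shows that $e$ is orthogonal to $\ker Q=\C\phi$. Hence $Q(\cdot,w_1)=-(\cdot,e)$ has a solution $w_1\in W^{2,3}\subset C^1$. After adding a multiple of $\phi$ to $w_1$, the function $w=w_0+w_1$ satisfies
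\[
Q(\psi,w)=\psi(p)\ \text{ for smooth }\psi,\qquad(\phi,w)=0 .
\]
By \eqref{FIRST},
\[
\dot\phi(p)=Q(\dot\phi,w)=-\int_Xu\,B(\phi,w).
\]

It remains to see that $\Re B(\phi,w)$ does not vanish identically on $X\setminus\{x\}$. If $m=0$, it equals $-2a\lambda\,\phi\,\Re w\,dA_g$, and $\Re w\to\infty$ at $x$, so this is clear. If $m\neq0$, then in the frame $\sigma$ we have $\nabla\phi=dq+O(r^k)$ and $\nabla w=-dr/(2\pi r)+O(1)$. Therefore
\[
\Re B(\phi,w)=\Bigl(-\frac{mb}{\pi r^2}\,\partial_\vartheta\Im q+O(r^{k-1})\Bigr)\,r\,dr\wedge d\vartheta .
\]
By \eqref{PHASE} and harmonicity, $\Im q=c\,r^k\cos(k\vartheta+\vartheta_0)$ with $c\ne0$. So the first term has exact order $r^{k-2}$ along some ray, and the error cannot cancel it.
\end{proof}

\subsection{Proof of Theorem \ref{GENERIC}}
Let $\mathcal G_j$ be the set of data in the family for which the eigenspace of $\lambda_j$ satisfies (1)--(3). We show that $\mathcal G_j$ is open and dense. The eigenvalue $0$ is trivial, so assume $\lambda_j>0$.

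Openness follows from Section \ref{STANDARD}. The projection $\Pi$ preserves weights and commutes with conjugation, so the form of the eigenspace persists. Having $0$ as a regular value is an open condition in $C^1(P)$.

For density, fix $(g,\alpha)$ and an open neighborhood $O$ of $0$ in $C^\infty(X,\R)$. We must find $u\in O$ with $(g_u,\alpha_u)\in\mathcal G_j$. The multiplicity of $\lambda_j$ is upper semicontinuous, so it is constant near a point of $O$ where it is smallest. The deformations \eqref{DEF} compose by adding the functions $u$, so we may move the origin to that point and shrink $O$. Lemma \ref{SIMPLE} then applies. If $E=E_0$ and $a=0$, we are done. Otherwise, for $u\in O$, the eigenspace is spanned by $\phi_u=\Pi_u\phi$ and its conjugate, where $\phi$ has weight $m$ and is real if $m=0$.

Let $v$ run through a countable dense subset of $C^\infty(X,\R)$, let $\partial_v$ be the derivative with respect to $u$ in the direction $v$, and let $n\geq1$ be an integer. Put
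\[
K_{v,n}=\{u\in O:\ \Re\phi_u\text{ has a critical zero }p\text{ with }|\partial_v\Re\phi_u(p)|\ge1/n\}.
\]
By Lemma \ref{MOVE}, these countably many sets cover all $u\in O$ for which $0$ is not a regular value of $\phi_u$. Each is closed in $O$, because $P$ is compact.

Each also has empty interior. To see this, fix $u\in O$ and set $\Psi(t,p)=\Re\phi_{u+tv}(p)$ for small $t$. The set $S=\{\Psi=0,\ \partial_t\Psi\neq0\}$ is a smooth hypersurface in $\R\times P$, and the critical points of the function $t$ on $S$ are the points where $d_p\Psi=0$. If $u+tv\in K_{v,n}$, then $t$ is a critical value of this function. By Sard's theorem, such $t$ form a null set.

By Baire's theorem, some $u\in O$ lies in no $K_{v,n}$, and then $(g_u,\alpha_u)\in\mathcal G_j$. \qed

\begin{rema}\label{CK}
The openness argument needs only $C^1$ convergence of the data, since $\Delta_G:W^{2,4}(P)\to L^4(P)$ then converges in norm and $W^{2,4}(P)\subset C^1(P)$. Smooth data are dense in the $C^k$ versions of the families (i)--(iv). So Theorem \ref{GENERIC} also holds in those spaces for $k\geq2$, and likewise in Sobolev spaces of sufficiently high order. The next section uses only that $\phi$ is $C^1$.
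\end{rema}

\section{Nodal sets and nodal domains of real parts}

In this section we prove Theorem \ref{MAIN}. The eigenvalue equation plays no further role.

\begin{prop}\label{NODAL}
Let $P\to X$ be nontrivial, and let $\phi\in C^1(P,\C)$ have weight $m\neq0$ and have $0$ as a regular value. Then the three sets $\{\Re\phi>0\}$, $\{\Re\phi<0\}$ and $\{\Re\phi=0\}$ are nonempty and connected.
\end{prop}

\begin{proof}
The set $\Sigma=\phi^{-1}(0)$ is nonempty. Otherwise $\phi$ would trivialize $L^m$, which has degree $m\deg L\neq0$. Since $0$ is a regular value, $\Sigma$ is a finite union of fibers. So $P\setminus\Sigma$ is path connected, and it contains a small loop around $\Sigma$ along which $\arg\phi$ changes by $2\pi$.

Let $F=\phi^{-1}\bigl((0,\infty)\bigr)$, which meets every fiber outside $\Sigma$. Join two points of $F$ by a path $\gamma:[0,1]\to P\setminus\Sigma$. Along $\gamma$, the argument of $\phi$ changes by a multiple of $2\pi$. By inserting a detour which runs around the small loop a suitable number of times, in the suitable direction, we make this change zero. Then $\phi(\gamma(s))=|\phi(\gamma(s))|\,e^{i\tau(s)}$ with $\tau$ continuous and $\tau(0)=\tau(1)=0$. The path
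\[
s\longmapsto R_{-\tau(s)/m}\,\gamma(s)
\]
lies in $F$ and has the same endpoints. Hence $F$ is connected.

The set $\{\Re\phi>0\}$ is the image of $F\times(-\frac\pi2,\frac\pi2)$ under $(p,\tau)\mapsto R_{\tau/m}\,p$, so it is connected. So is $\{\Re\phi<0\}$, its image under $R_{\pi/m}$. Finally,
\[
\{\Re\phi=0\}=R_{\pi/(2m)}F\ \cup\ \Sigma\ \cup\ R_{-\pi/(2m)}F .
\]
Since $\phi$ is a submersion along $\Sigma$, the nonempty set $\Sigma$ lies in the closure of each of the two connected sets $R_{\pm\pi/(2m)}F$. So the union is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The eigenspace of $\psi$ is not made of invariant functions, so it is $\C\phi\oplus\C\bar\phi$ with $\phi$ of weight $m\neq0$. Since $\psi$ is real, $\psi=\Re(c\phi)$ for some $c\in\C\setminus\{0\}$. Writing $c=|c|e^{im\theta}$ gives $\psi=|c|\,\Re\phi\circ R_\theta$, which is (1). Statements (2) and (3) follow from Proposition \ref{NODAL} applied to $c\phi$.
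\end{proof}

\end{document}
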